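\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem{theorem}
\declaretheorem{proposition}
\declaretheorem{lemma}

\newcommand{\val}{\mathsf{val}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\find}{\mathsf{find}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}

\title{Approximate Pattern Matching on Grammar-Compressed Strings \\
in Linear Time, and a Superquadratic Lower Bound for Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate pattern matching asks whether a pattern of length $m$ occurs in a text of length $N$
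with at most $k$ mismatches, or with at most $k$ edits. When the text is given by a grammar of
size $n$, Ganardi and Gawrychowski solved the case $k=0$ in $O(n+m)$ time, but no linear-time
algorithm was known even for a single error. We count the approximate occurrences in $O(n+m)$ time
for every fixed $k$, under both distances. For mismatches our running time is $O(m+nk^2\log^4 k)$,
and we prove that the exponent $2$ is optimal under the 3-Orthogonal Vectors hypothesis.

For edits, it has been open whether a quadratic dependence on $k$ is possible even without
compression: the fastest algorithm takes $\tilde O(N+k^3\cdot N/m)$ time, and the best conditional
lower bound has $k^2$ in place of $k^3$. We answer this question in the negative. Under the
3-Orthogonal Vectors hypothesis, no algorithm takes $\tilde O(N+k^{5/2-\varepsilon}\cdot N/m)$ time,
even over a constant alphabet.
\end{abstract}

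\section{Introduction}

Real texts contain errors, so one often searches for fragments that are only close to the pattern.
Given a pattern $P$ of length $m$, a text $T$ of length $N$ and a threshold $1\le k<m$, a
\emph{$k$-mismatch occurrence} is a fragment of $T$ at Hamming distance at most $k$ from $P$. A
\emph{$k$-edit occurrence} is a fragment that can be obtained from $P$ by at most $k$ insertions,
deletions and substitutions.

Mismatches can be handled in $\tilde O(N+k^2\cdot N/m)$ time~\cite{CFPSS16}. For edits, the
$O(Nk)$ algorithm of Landau and Vishkin~\cite{LV89} was followed by the $O(N+k^4\cdot N/m)$
algorithm of Cole and Hariharan~\cite{CH02}. Charalampopoulos, Kociumaka, and
Wellnitz~\cite{CKW22} lowered the exponent of $k$ to $3.5$, and very recently
Kociumaka~\cite{Koc26} lowered it to $3$. The lower bound has stayed at $2$, the exponent inherited
from computing the edit distance of two strings~\cite{BI18}. Closing the gap is named the most
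important open problem in~\cite{CKW22}, and~\cite{Koc26} asks how much further the exponent can be
reduced.

Repetitive texts are usually kept in compressed form. We consider a text given by a
\emph{straight-line program} (SLP) of size $n$, that is, by a context-free grammar whose language
is $\{T\}$. Here $N$ can be exponential in $n$. Bille et al.~\cite{BLRSSW15} detect a $k$-edit
occurrence in $O(n(\min\{mk,k^4+m\}+\log N))$ time. For the weaker LZW compression, Gawrychowski
and Straszak~\cite{GS13} obtained $O(n\sqrt m\,k^2)$ time for mismatches and $O(n\sqrt m\,k^3)$ for
edits. Bringmann, K\"unnemann, and Wellnitz~\cite{BKW19} handle mismatches on any SLP in
$\tilde O((n+m)k^4)$ time. The best known bounds are $\tilde O(m+nk^2)$ for
mismatches~\cite{CKW20} and $\tilde O(m+nk^3)$ for edits~\cite{Koc26}. They rest on string
primitives that take $O(\log N)$ time on a grammar~\cite{DK24}, so they are not linear for any $k$.
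In contrast, Ganardi and Gawrychowski~\cite{GG22} detect an exact occurrence in $O(n+m)$ time.
This leaves two questions: does linear time survive errors, and what is the price in terms of $k$?

\paragraph{Our results.}
We first show that linear time is possible for every fixed $k$. In running times, $\log k$ stands
for $\max\{1,\log_2k\}$.

\begin{theorem}
\label{thm:main}
For a pattern of length $m$ and an SLP of size $n$, the starting positions of the $k$-mismatch
occurrences can be counted in $O(m+nk^2\log^4k)$ time, and those of the $k$-edit occurrences in
$O(m+nk^3\min\{k,\log^2m\}\log^3k)$ time.
\end{theorem}

\noindent We work in the word RAM with words of $w\ge\log(N+m)$ bits and the usual arithmetic,
including division. Letters are integers bounded by a polynomial in $n+m$.

Our lower bounds are reductions from the $r$-Orthogonal Vectors problem ($r$-OV), which is defined
together with the corresponding hypothesis in \Cref{sec:prelim}. They determine the exponent of $k$
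for mismatches, and show that the exponent for edits is strictly larger.

\begin{restatable}{theorem}{compressedlb}
\label{thm:compressed}
Let $\varepsilon,c>0$ be constants. Under the 3-OV hypothesis, no algorithm detects a $k$-mismatch
occurrence in an SLP in time $O((nk^{2-\varepsilon}+m^c)\log^cN)$. Under the 4-OV hypothesis, no
algorithm detects a $k$-edit occurrence in an SLP in time $O((nk^{7/3-\varepsilon}+m^c)\log^cN)$.
\end{restatable}

The hardness of edits does not come from compression. The same construction gives the first
superquadratic lower bound for the classical problem.

\begin{restatable}{theorem}{plainlb}
\label{thm:plain}
Let $2/5<\gamma<1$ and $\varepsilon>0$ be constants, and let
$\eta=\min\{5\gamma/2,\,(1+3\gamma)/2\}$. Under the 3-OV hypothesis, no algorithm detects a
$k$-edit occurrence in an uncompressed text in time $O(m^{\eta-\varepsilon})$, even if $N\le2m$,
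$k\le m^\gamma$, and the alphabet has $11$ letters.
\end{restatable}

\noindent In other words, the problem needs time $\min\{k^{5/2},\sqrt{mk^3}\}^{1-o(1)}$. Since
$\eta>\max\{1,2\gamma\}$, this is polynomially more than $m+k^2$ in the whole range of $\gamma$.
Taking $\gamma=1/2$ excludes $\tilde O(N+k^{5/2-\varepsilon}\cdot N/m)$ time. We do not determine
the exact exponent for edits. It now lies between $5/2$ and $3$ for uncompressed texts, and between
$7/3$ and $3$ for SLPs.

\paragraph{Techniques and comparison with prior work.}
We build on the central idea of Ganardi and Gawrychowski~\cite{GG22}. They describe both ends of
every nonterminal by a few substrings of the pattern. To compute these descriptions, they reduce the
depth of the grammar to $O(\log N)$ and spend one batch of substring concatenation queries per
layer. Two substrings per end suffice for exact occurrences, and a periodicity argument then
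finishes the search.

With $k$ errors we keep $O(k)$ substrings per end. Fix a string $H$, which will be the pattern
followed by two new letters. A list of nonempty substrings of $H$, called \emph{pieces}, is
\emph{reduced} if no concatenation of two adjacent pieces occurs in $H$. Such lists were used for
dynamic texts by Amir et al.~\cite{ALLS07} and Bille et al.~\cite{BCCGSVV18}. The final periodicity
argument of~\cite{GG22} is specific to exact occurrences. In its place we implement on reduced lists
all \textsf{PILLAR} operations of~\cite{CKW20}, through which the fastest approximate matching
algorithms access their input. The point is that the cost depends on neither $m$ nor $N$.

\begin{restatable}{theorem}{pillar}
\label{thm:pillar}
After preprocessing $H$ in $O(|H|)$ time, any reduced list of $K$ pieces can be preprocessed in
$O(K^2\log^2K)$ time so that every \textsf{PILLAR} operation on fragments of its concatenation takes
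$O(\log^3K)$ time.
\end{restatable}

The lower bounds use none of these data structures, but rest on the fact that
a cut between two pieces costs one edit, however much information the pieces
carry. We encode a set of about $\sqrt k$ vectors in a reference string. The pattern consists of
about $k$ copies of this string, and a few cuts in each copy encode one more vector. The text
consists of intact copies, except for a zone of about $\sqrt k$ blocks, each encoding about
$\sqrt k$ vectors. A copy costs about $\sqrt k$ edits inside the zone and almost nothing outside, so
the threshold is about $k$. An occurrence has about $k$ ways to choose the copies that face the
zone, and about $k$ ways to displace them there. For each choice, every block of the zone tests one
triple of vectors. This makes $k\cdot k\cdot\sqrt k$ tests in total.

Three ingredients of the gadgets are known. Writing two sets with different strides, so that a shift
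selects a pair, is used in the lower bound for mismatches in~\cite{GU18}. Writing a set of vectors
coordinate by coordinate is due to Abboud et al.~\cite{ABBK17}. A fallback that gives all failed
tests the same cost appears in~\cite{BI18,BK15}. What is new is that the pattern holds $k$ modified
copies of a set, while an occurrence pays in full for only $\sqrt k$ of them.

\paragraph{Organisation of the paper.}
\Cref{sec:prelim} fixes the notation and states the results that we import. \Cref{sec:main} derives
\Cref{thm:main} from \Cref{thm:pillar}, which is proved in \Cref{sec:pillar}. \Cref{sec:lower}
contains the lower bounds and is independent of these two sections.

\paragraph{Related work.}
The algorithms of~\cite{CKW20,CKW22,Koc26} also accept a compressed pattern, which \Cref{thm:main}
does not. Weighted edits are studied in~\cite{CKW25}. Abboud et al.~\cite{ABBK17} prove conditional
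lower bounds for many problems on SLPs, including matching under the Hamming distance, in terms of
the lengths of the strings rather than the threshold.

\section{Preliminaries}
\label{sec:prelim}

Positions in strings start from $0$. The \emph{fragment} $S[i..j)$ consists of the letters at
positions $i,\dots,j-1$, and it \emph{touches} the points $i,\dots,j$. The \textsf{PILLAR}
operations~\cite{CKW20} on fragments are: reading the length, reading a letter, taking a
subfragment, computing the longest common prefix or suffix of two fragments (we call both an
\emph{lcp query}), and $\find(u,v)$. The last one requires $|v|\le2|u|$ and returns the positions of
all exact occurrences of $u$ in $v$. These occurrences touch a common point, and their positions form
an arithmetic progression, see e.g.~\cite{Lif07}. If we obtain them as a union of several
progressions, we recover a single one from the two smallest elements and the largest.

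\begin{lemma}[\cite{KRRW24}, {\cite[Theorem~7.2]{CKW20}}]
\label{lem:plainpillar}
After linear-time preprocessing of a string, every \textsf{PILLAR} operation on its fragments takes
constant time.
\end{lemma}

\begin{lemma}[\cite{CKW20,Koc26}]
\label{lem:window}
If every \textsf{PILLAR} operation counts as one step, then the starting positions of the
approximate occurrences of $P$ in a text of length $O(m)$ can be counted in $O(k^2\log k)$ steps for
mismatches, and in $O(k^3\min\{k,\log^2m\})$ steps for edits.
\end{lemma}

A \emph{substring concatenation query} gets two fragments $f,g$ of $H$, and returns an occurrence of
$fg$ in $H$ or reports that there is none.

\begin{lemma}[{\cite[Theorem~3]{GG22}}]
\label{lem:concat}
After $O(|H|)$ preprocessing time, any batch of $q$ substring concatenation queries takes
$O(q+|H|/w)$ time.
\end{lemma}

We write $\val(A)$ for the string derived by a nonterminal $A$.

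\begin{lemma}[\cite{GJL21}]
\label{lem:balance}
An SLP of size $n$ can be turned in $O(n)$ time into an equivalent SLP of size $O(n)$ and depth
$O(\log N)$ in which every rule has the form $A\to BC$ or $A\to a$.
\end{lemma}

Vectors in $\{0,1\}^d$ are \emph{orthogonal} if in every coordinate at least one of them is $0$. In
$r$-OV we get $r$ sets of $\nu$ vectors and ask if one can pick orthogonal vectors, one from each
set. The \emph{$r$-OV hypothesis}~\cite{VW18} states that there is no $\nu^{r-\varepsilon}d^{O(1)}$
time algorithm for any $\varepsilon>0$. It gets stronger as $r$ grows; the known quadratic bound for
edits needs only $r=2$. These hypotheses used to be derived from the Strong Exponential Time
Hypothesis. In view of the announced refutation of the Exponential Time Hypothesis~\cite{Ope26} we
assume them directly. We know of no refutation of any of them, and our reductions themselves are
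unconditional.

We use sets of unequal sizes $\Theta(y^{\alpha_1}),\dots,\Theta(y^{\alpha_r})$, for constants
$\alpha_i>0$. The hypothesis excludes time $y^{\alpha_1+\dots+\alpha_r-\varepsilon}d^{O(1)}$ for
them. Indeed, given sets of size $\nu$, we can put $y=\nu^{1/\max_i\alpha_i}$, cut the sets into
groups of the required sizes, and try all combinations of groups.

\section{Reduction to short lists of substrings}
\label{sec:main}

Using radix sort, we rename the letters of $P$ to integers up to $m$ and replace all other letters
of the SLP by a new letter $\#$. This does not change the approximate occurrences. Let $H=P\#\$$,
where $\$$ is another new letter. Every letter of $T$ now occurs in $H$. We apply
\Cref{lem:balance} to the SLP.

We will often use the following observation. In the concatenation of a reduced list, \emph{a
fragment that occurs in $H$ meets at most three pieces}. Otherwise it would contain two adjacent
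pieces entirely.

For every nonterminal $A$ we define a list $F(A)$ with concatenation $\val(A)$. For a rule $A\to a$
it is the single piece $a$. For a rule $A\to BC$, let $f$ be the last piece of $F(B)$ and $g$ the
first piece of $F(C)$. We join the two lists and, if $fg$ occurs in $H$, replace $f,g$ by the piece
$fg$. By induction $F(A)$ is reduced: if $f'$ precedes $f$ then $f'f$ does not occur in $H$, so
neither does $f'fg$, and the other side is symmetric. Let $\kappa=6k+3$.

\begin{proposition}
\label{prop:ends}
In $O(m+nk)$ total time we can compute, for every nonterminal $A$, the number of pieces of $F(A)$
and its first and last $\kappa$ pieces (all of them if there are fewer).
\end{proposition}

\begin{proof}
For a rule $A\to BC$, this information follows in $O(\kappa)$ time from the information for $B$ and
$C$ and one substring concatenation query. As in~\cite{GG22}, we group the nonterminals into layers
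by the height of their derivation trees. The queries of a layer depend only on the lower layers, so
they form one batch. There are $O(\log N)=O(w)$ layers, and by \Cref{lem:concat} all batches
together take $O(n+m)$ time.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Let $\occ(S)$ be the number of positions of $S$ at which an approximate occurrence contained in $S$
starts. We compute $\occ(\val(A))$ bottom-up. Rules $A\to a$ are trivial, so consider a rule
$A\to BC$. Let $u$ be the concatenation of the last $\kappa$ pieces of $F(B)$, cut to its last $2m$
letters if it is longer. Define the prefix $v$ of $\val(C)$ symmetrically.

An approximate occurrence has fewer than $2m$ letters. It is a concatenation of at most $k+1$
substrings of $P$ and at most $k$ single letters, so by the observation it meets at most
$3(2k+1)=\kappa$ pieces of each of $F(B)$ and $F(C)$. Thus every occurrence that crosses from
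$\val(B)$ into $\val(C)$ lies in $uv$. Consequently, the positions at which only crossing
occurrences start are the same in $\val(A)$ and in $uv$, and
\[
  \occ(\val(A))=\occ(\val(B))+\occ(\val(C))+\occ(uv)-\occ(u)-\occ(v).
\]
The fragment $uv$ is covered by at most $2\kappa$ consecutive pieces of $F(A)$, which we know from
\Cref{prop:ends}. We put the two pieces $P$ and $\$$ in front of them. The list remains reduced,
because in $H$ the letter $\$$ is preceded by $\#$ and followed by nothing. Its concatenation
contains $P$, $u$, $v$ and $uv$ as fragments. We preprocess it with \Cref{thm:pillar} in
$O(k^2\log^2k)$ time and run the algorithm of \Cref{lem:window} three times, at a cost of
$O(\log^3k)$ per step. Summing over the $O(n)$ rules gives the claimed bounds.
\end{proof}

\section{Queries on reduced lists}
\label{sec:pillar}

We begin with a standard consequence of periodicity.

\begin{lemma}
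\label{lem:extend}
Let $u_0$ be a fragment of $u$. Given an arithmetic progression of occurrences of $u_0$ in $v$ with
difference $\delta\le|u_0|$, we can compute the progression of those that extend to an occurrence of
$u$ in $v$ using $O(1)$ lcp queries on fragments of $u$ and $v$.
\end{lemma}

\begin{proof}
A single occurrence is tested directly. Otherwise the given occurrences cover a fragment of $v$ with
period $\delta$. We extend it to a maximal such fragment $v'$ of $v$, and we extend $u_0$ to a
maximal fragment $u'$ of $u$ with period $\delta$. This takes four lcp queries. If $u'=u$, then an
occurrence extends exactly when the implied copy of $u$ lies within $v'$. Otherwise the period breaks
inside $u$, say at the right end of $u'$. In any extended occurrence this end must coincide with the
right end of $v'$. This leaves one candidate, which we test.
\end{proof}

If $|v|\le2|u|$, then we can choose $O(|u|/|u_0|)$ fragments of $v$ of length at most $2|u_0|$ so
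that every occurrence of $u_0$ lies in one of them. Hence $\find(u,v)$ reduces to $O(|u|/|u_0|)$
calls to $\find(u_0,\cdot)$ and lcp queries. We call this \emph{searching for $u$ through $u_0$}.

\pillar*

\begin{proof}
We preprocess $H$ with \Cref{lem:plainpillar}. Let $S$ be the concatenation of the list, and call the
points between adjacent pieces \emph{boundaries}. Binary search locates any position among the
boundaries in $O(\log K)$ time, so only lcp queries and $\find$ need an argument.

We build a balanced binary tree over the pieces, and write $s_z$ for the concatenation of the pieces
below a node $z$. Any fragment of $S$ splits into $O(\log K)$ \emph{parts}, each of which lies in one
piece or equals $s_z$ for an inner node $z$. In the manner of Lifshits~\cite{Lif07}, each inner node
$z$ gets a \emph{table} that stores, for every boundary, the progression of the occurrences of $s_z$
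that touch it. We first describe the queries and then construct the tables.

\paragraph{Searching for an inner node.}
The string $s_z$ contains two adjacent pieces, so it does not occur in $H$, and each of its
occurrences in $S$ touches a boundary. The occurrences sought by $\find(s_z,v)$ also touch a common
point. Therefore each of them touches the nearest boundary on the left or on the right of this
point. Two table entries give the answer in $O(\log K)$ time. In particular, we can test whether
$s_z$ occurs at a given position.

\paragraph{Lcp queries.}
We cut both fragments to the same length and compare the parts of the first one, in order, with the
corresponding places of the second. A part inside a piece needs $O(1)$ lcp queries on $H$, since the
matching portion occurs in $H$ and so meets at most three pieces. A part $s_z$ is tested with its
table. If the test fails, we test the first child of $z$ and descend to the child that contains the
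first mismatch, continuing until we reach a piece. This takes $O(\log^2K)$ time, and uses only the
tables of nodes $z$ such that $s_z$ is no longer than the fragments. Common suffixes are symmetric.

\paragraph{Searching for a fragment of a piece.}
Consider $\find(u,v)$ where $u$ lies in a piece. If $|u|<3$ we test all positions. Otherwise we cut
$u$ into three nonempty fragments of almost equal length. An occurrence of $u$ meets at most three
pieces, so one of its thirds lies within a piece. All sought occurrences touch a common point, so
only $O(1)$ pieces are relevant. For each third and each relevant piece, $O(1)$ calls to $\find$ on
$H$ return the occurrences of that third in the intersection of the piece with $v$. We apply
\Cref{lem:extend} to the $O(1)$ resulting progressions. The time is $O(\log^2K)$.

\paragraph{Searching for any fragment.}
We search for $u$ through its longest part, which has length $\Omega(|u|/\log K)$. By the above this
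takes $O(\log^3K)$ time.

\paragraph{Constructing the tables.}
We process the inner nodes by increasing $|s_z|$. A table entry is the answer to one call
$\find(s_z,v)$, and we compute it by searching through the string of the longer child of $z$. That
child is a piece or already has a table. All lcp queries involved concern fragments of length at
most $2|s_z|$. As $|s_z|\ge2$, each of them splits into at most four queries on fragments shorter
than $s_z$, which need only finished tables. Each of the $O(K^2)$ entries thus takes $O(\log^2K)$
time.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{Weighted alignments}

It is convenient to make insertions and deletions more expensive than substitutions. Our symbols are
the \emph{blank} $0$, four \emph{marks} $\triangleright,\bullet,\diamond,\times$, and the \emph{star}
$*$, which never appears in a pattern. An alignment of two strings is a sequence of \emph{columns}.
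A column either pairs the next symbol of the pattern with the next symbol of the text, or deletes the
next symbol of one of them. A deletion costs $6$. A pair costs $0$ if its symbols are equal, $6$ if
it contains a star, and $1$ otherwise. Let $\dist(P,T)$ be the least cost of an alignment of $P$ with
a fragment of $T$. Adding stars at the ends of $T$ does not change $\dist(P,T)$, because pairing a
symbol with a star costs as much as deleting it.

Let $\varphi$ be the morphism with $\varphi(*)=*^6$ and $\varphi(\sigma)=\sigma\mathtt{12345}$ for
$\sigma\ne*$, where $\mathtt1,\dots,\mathtt5$ are new letters. Its images use $11$ letters.

\begin{lemma}
\label{lem:unit}
The string $\varphi(P)$ has a $k$-edit occurrence in $\varphi(T)$ if and only if $\dist(P,T)\le k$.
\end{lemma}

\begin{proof}
Applying $\varphi$ to each column proves the ``if'' part. For the converse, pad $T$ with many stars
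on both sides, and take a unit-cost alignment of $\varphi(P)$ with a fragment of $\varphi(T)$ that
makes at most $k$ edits. If it matches no letters then $k\ge6|P|\ge\dist(P,T)$. Otherwise we keep its
matches and rebuild the rest without increasing the cost. Before the first match and after the last
one, we pair the letters of $\varphi(P)$ with the adjacent letters of the text. Between two
consecutive matches there are $\alpha$ letters of the pattern and $\beta$ of the text, which cost at
least $\max\{\alpha,\beta\}$. We pair the first $\min\{\alpha,\beta\}$ and delete the others. Matched
positions are congruent modulo $6$, so $6$ divides $\alpha-\beta$.

Now the positions of the successive pairs, on both sides, run cyclically through the residues
$0,\dots,5$, starting with $0$ and ending with $5$. In particular the aligned fragment is
$\varphi(F)$ for a fragment $F$ of $T$. Cut the pairs into groups of six. For each group, pair the
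symbol of $P$ that produced its first pattern letter with the symbol of $F$ that produced its first
non-star text letter, or its first text letter if all six are stars. The chosen symbols advance
strictly on both sides, since a group ends at residue $5$ and the next one starts at residue $0$.
Delete all other symbols of $P$ and $F$.

There are six deleted letters per deleted symbol, so the deletions cost the same as before. A new
pair costs no more than its group. Indeed, if the first text letter of the group is not a star, then
the new pair equals the first pair of the group. If all six are stars, both costs are $6$. In the
remaining case the new pair costs at most $1$ and the group at least $1$.
\end{proof}

Give the blank \emph{weight} $0$, every mark weight $1$, and the star weight $6$. Let $\wt(S)$ be the
total weight of a string $S$. The \emph{gain} of a set of columns is the weight of their symbols
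minus their cost. A \emph{hit} is a column that pairs a mark of the pattern with a mark or a star of
the text. By inspection:
\begin{itemize}
\item a hit gains $2$ if its symbols are equal, and $1$ otherwise;
\item any other pair gains $0$, and so does the deletion of a star;
\item any other deletion gains at most $-5$.
\end{itemize}

\subsection{Gadgets}

Fix vectors $\cC=\{c_1,\dots,c_x\}$. By adding coordinates we assume that $d\ge3$ and that the first
coordinate of every vector is $0$. We also assume that $x\ge d$ and that $x$ exceeds a suitable
constant. This is harmless: all our sets will have size $x^{O(1)}$, so otherwise exhaustive search
takes $d^{O(1)}$ time. Let
\[
  W=40x^2\qquad\text{and}\qquad E=13dW.
\]
In the following strings, every position that we do not mention holds a blank.

\paragraph{The pattern gadget.}
For a vector $a$, the string $X(a)$ has length $E$ and consists of $13d$ \emph{sections} of length
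$W$: first $6d$ anchor sections, then $d$ test sections, and then $6d$ more anchor sections. For
$1\le r\le12d$, the $r$-th anchor section has $\diamond$ at positions $0$ and $5x+r$. For
$1\le\ell\le d$ and $1\le i\le x$, the $\ell$-th test section has its $i$-th mark at position
\[
  5xi+a[\ell]+c_i[\ell].
\]
This mark is $\triangleright$ if $\ell=1$ and $\bullet$ otherwise. All marks lie at positions below
$W/4$ in their sections, any two marks are at least $4x$ positions apart, and $\wt(X(a))=dx+24d$.

\paragraph{The reference.}
The string $\hat X$ is obtained from $X(0,\dots,0)$ by inserting a blank at the start of each test
section. To get $X(a)$ back, we delete the first blank of the $\ell$-th test section if $a[\ell]=0$
and its last blank if $a[\ell]=1$. So $X(a)$ can be aligned with $\hat X$ at cost $6d$ for every $a$.
The anchors ensure that nothing is cheaper.

\begin{lemma}
\label{lem:anchor}
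If $T$ is a concatenation of copies of $\hat X$ and blanks, then $\dist(X(a),T)\ge6d$.
\end{lemma}

\begin{proof}
Call $\diamond\,0^{5x+r-1}\diamond$ the $r$-th anchor word. In $T$ it occurs only in the $r$-th anchor
section of a copy of $\hat X$, because symbols $\diamond$ from different sections are more than $W/2$
apart. Suppose that an alignment costs less than $6d$. Then one of the first $6d$ anchor words of
$X(a)$ and one of the last $6d$ are aligned at no cost. The second is matched in the same copy of
$\hat X$ as the first or in a later one, so their distance in $T$ exceeds their distance in $X(a)$ by
at least $d$. This forces $d$ deletions, which cost $6d$, a contradiction.
\end{proof}

\paragraph{The text gadget.}
For a list of vectors $b_0,\dots,b_{x-1}$, the string $Y=Y(b_0,\dots,b_{x-1})$ has length $E+1$, with
stars at positions $W/2$ and $E-W/2$. For $1\le\ell\le d$, its $\ell$-th \emph{cluster} consists of
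$4x$ consecutive \emph{slots}, numbered from $0$ and starting at position $(6d+\ell-1)W$.
\begin{itemize}
\item The first cluster has $\triangleright$ in the slots $4j+1$ and $\times$ in all other slots.
\item For $\ell\ge2$, the $\ell$-th cluster has $\times$ in the slots $4j+3$ with $b_j[\ell]=1$, and
$\bullet$ in all other slots.
\end{itemize}
Thus $\wt(Y)=4dx+12$.

\begin{lemma}
\label{lem:test}
Let $P$ be a concatenation of gadgets $X(a)$ with $a\in\cA$ and copies of $0^W$.
\begin{enumerate}[(i)]
\item Let $1\le i\le x$ and $0\le j<x$, and let $F$ be a fragment of $P$ of length $E$ that starts at
position $5xi-4j$ of a gadget $X(a)$. Then $F$ and $Y$ have an alignment with gain at least $2d-1$,
and one with gain at least $2d$ if $a,b_j,c_i$ are orthogonal.
\item If some fragment of $P$ has an alignment with $Y$ of gain at least $2d$, then $a,b_j,c_i$ are
orthogonal for some $a\in\cA$ and some $i,j$.
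\end{enumerate}
\end{lemma}

\begin{proof}
(i) Delete the second star and pair all remaining symbols in order. No column has negative gain. The
$i$-th mark of the $\ell$-th test section meets slot $4j+a[\ell]+c_i[\ell]$ of the $\ell$-th cluster.
This slot holds $\times$ for $\ell=1$ and $\bullet$ for $\ell\ge2$, so these hits gain $2d-1$. If we
delete the first star instead, the same mark meets slot
\begin{equation}
\label{eq:slot}
  4j+1+a[\ell]+c_i[\ell].
\end{equation}
This slot holds an equal mark unless $a[\ell]=b_j[\ell]=c_i[\ell]=1$. For an orthogonal triple the
hits therefore gain $2d$.

(ii) Let $r$ be the number of deleted symbols other than stars. Two consecutive hits in one cluster
are less than $4x$ apart in $Y$ and at least $4x$ apart in $P$, so a symbol of $P$ is deleted between
them. Hence the clusters receive at most $d+r$ hits. Including the two stars, the gain is at most
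$2(d+r)+2-5r$, which is below $2d$ for $r\ge1$. So $r=0$. Every cluster then receives at most one hit,
and all slots and all undeleted stars are paired with $P$ at one common shift.

The stars gain at most $2$, so some cluster is hit. Modulo $W$, the marks of $P$ lie in $[0,W/4)$,
the slots in $[0,4x)$, and the stars at $W/2$. An undeleted star is thus paired with a position of
$P$ that lies in $(W/2-4x,\,3W/4)$ modulo $W$, which is blank. So the stars gain nothing, and every
cluster has a hit with equal symbols. In the first cluster this hit pairs some slot $4j+1$ with the
$i$-th mark $\triangleright$ of some gadget $X(a)$. This fixes the shift, and the only hit in the
$\ell$-th cluster is at slot~\eqref{eq:slot}. Its symbols are equal for every $\ell$, so $a,b_j,c_i$
are orthogonal.
\end{proof}

\subsection{Assembling the pattern and the text}

The construction has positive integer parameters $\rho,h,t,J$ with $J\le\rho E$, and an offset
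$0\le f\le\rho E$. Besides $\cC$ it takes a set $\cA$ of $h\rho$ vectors and a set $\cB$ of $t\rho x$
vectors. Let $L=2\rho E$.

We split $\cA$ into lists $\cA_0,\dots,\cA_{h-1}$ of $\rho$ vectors. If $\cA_{u\bmod h}$ is the list
$a_1,\dots,a_\rho$, we put $Q_u=(X(a_1)\cdots X(a_\rho))^2$, a string of length $L$. We split $\cB$
into $t\rho$ lists of $x$ vectors and call their text gadgets $Y_{z,v}$, for $1\le z\le t$ and
$1\le v\le\rho$. We put $Z_z=Y_{z,1}\cdots Y_{z,\rho}\,0^{\rho E}$, a string of length $L+\rho$. For a
large number $G$, define
\begin{align*}
  P&=(0^GQ_10^G)(0^GQ_20^G)\cdots(0^GQ_{h+t+1}0^G),\\
  R&=0^G\hat X^{2\rho}\,0^G,\\
  Z&=*^J\,0^{G+f}\,Z_1\,0^{2G}Z_2\,0^{2G}\cdots0^{2G}Z_t\,0^{G-f-J}\,*^J,\\
  T_f&=R^h\,Z\,R^h.
\end{align*}
We call the strings $0^GQ_u0^G$ the \emph{blocks} of $P$, and $Z$ the \emph{zone}. The threshold is
\begin{align}
  k&=12\rho d(h+1)+\wt(Z)+t\cdot\wt(Q_1)-\bigl(t\rho(2d-1)+1\bigr)\label{eq:k}\\
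   &=12\rho d(h+1)+12J+t\rho(6dx+46d+13)-1.\notag
\end{align}
It depends neither on the vectors nor on $f$ and $G$. We put $\Delta=2L+k$ and require that $G$ is a
multiple of $W$ with $G\ge4\Delta$. Let $q=L+2G$ be the length of a block, so $q\ge8\Delta$.

\begin{proposition}
\label{prop:reduction}
Assume that $P$ contains more than $k$ marks.
\begin{enumerate}[(i)]
\item If $\cA\times\cB\times\cC$ contains an orthogonal triple, then there is an integer
$0\le e\le\rho E$ such that $\dist(P,T_f)\le k$ whenever $f\le e\le f+J$.
\item If $\dist(P,T_f)\le k$ for some $f$, then $\cA\times\cB\times\cC$ contains an orthogonal
triple.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $a,b,c_i$ be orthogonal, where $b$ has index $j$ in the list of $Y_{z,v}$. Choose $0\le s<h$
such that $X(a)$ is a gadget of $Q_{h+z-s}$. Since this string lists its vectors twice, we can choose
$0\le\sigma<\rho$ such that $X(a)$ is its gadget number $v+\sigma$. Let $e=\sigma E+5xi-4j$.

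We align the first $h-s$ blocks with the copies of $R$ just before the zone, and the last $s+1$
blocks with the copies just after it. Each of these $h+1$ blocks costs $2\rho\cdot6d$, which gives the
first term of~\eqref{eq:k}. It remains to align the other $t$ blocks with the zone, with gain at least
$t\rho(2d-1)+1$.

We keep $e-f$ stars of the initial run $*^J$ and $f+J-e$ stars of the final run, and delete their
other stars. We also delete one star of each text gadget. Exactly $tq$ symbols of the zone remain, and
we pair them in order with the $t$ blocks. Every $Z_{z'}$ then starts opposite position $e$ of
$Q_{h+z'-s}$. Hence every $Y_{z',v'}$ faces a fragment of length $E$ that starts at position $5xi-4j$
of gadget number $v'+\sigma$ of that string. We align these fragments as in \Cref{lem:test}(i). All
text gadgets gain at least $2d-1$, and $Y_{z,v}$ gains at least $2d$. No other column in the zone has
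negative gain.

(ii) Fix an alignment of $P$ with a fragment of $T_f$ of cost at most $k$. We first locate it roughly,
and then account for its cost exactly.

\paragraph{Step 1: The rough position.}
We have $|R|=q+2\rho d$ and $|Z|=tq+t\rho+J$, so $|T_f|$ exceeds $(2h+t)q$ by
$4h\rho d+t\rho+J\le k$. The definitions now give the following bounds on positions.
\begin{itemize}
\item The string $Q_u$ occupies $[(u-1)q+G,\;uq-G)$ in $P$.
\item Every mark of $T_f$ lies in $[gq+G,\;gq+G+\Delta]$ for some integer $g$.
\item The two runs $*^J$ lie in $[hq,\;hq+k]$ and in $[(h+t)q,\;(h+t)q+k]$.
\end{itemize}
Between any two columns, and at both ends of the alignment, define the \emph{shift} as the current
position in $T_f$ minus the current position in $P$. As $P$ has more than $k$ marks, one of them is
paired with an equal mark. There the shift is within $\Delta$ of $sq$ for some integer $s$. Only
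deletions change the shift, each by one, so it is within $2\Delta$ of $sq$ everywhere.

At the start of $P$ this gives $sq\ge-2\Delta$, so $s\ge0$. At the end it gives
$(h+t+1+s)q-2\Delta\le(2h+t)q+k$, so $s\le h-1$. Therefore the aligned fragment starts before $hq$ and
ends after $(h+t)q+k$, and it contains the whole zone. Moreover $G-2\Delta>k$, so $Q_u$ is aligned
strictly between the positions $(u+s-1)q+k$ and $(u+s)q$. Thus the $t$ strings $Q_u$ with
$h<u+s\le h+t$ are aligned between the two runs $*^J$, and each of the other $h+1$ is aligned within
one of the two copies of $R^h$. In particular, the runs $*^J$ receive no hits.

\paragraph{Step 2: The exact cost.}
By \Cref{lem:anchor}, the $2\rho(h+1)$ pattern gadgets aligned outside the zone cost at least
$12\rho d(h+1)$. The columns from the first to the last symbol of the zone have total weight
$\wt(Z)+t\cdot\wt(Q_1)$. By~\eqref{eq:k} their gain is at least $t\rho(2d-1)+1$. Only hits have
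positive gain, and all hits in the zone lie in the $t\rho$ text gadgets. So for some text gadget, the
columns from its first to its last symbol gain at least $2d$. These columns align it with a fragment
of $P$, and \Cref{lem:test}(ii) yields an orthogonal triple.
\end{proof}

\subsection{Choosing the parameters}

\plainlb*

\begin{proof}
Take $h=x^2$, $t=x$, $J=\rho E$ and $f=0$. Then $|\cA|=|\cB|=\rho x^2$ and $|\cC|=x$, so there are
$\rho^2x^5$ triples, while $k=O(\rho dx^2)$. The pattern has at least $2\rho dx^3$ marks, which is more
than $k$ for large $x$. By \Cref{prop:reduction} and \Cref{lem:unit}, the pattern $\varphi(P)$ has a
$k$-edit occurrence in $\varphi(T_0)$ if and only if there is an orthogonal triple. We have
$|T_0|\le(2h+t)q+k\le2|P|$. Let $G$ be the least admissible value for which $m=6|P|$ satisfies
$k\le m^\gamma$. Then $m=O(\rho dx^4+k^{1/\gamma})$, and both strings can be written down in $O(m)$
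time.

If $\gamma\le1/2$, let $\rho=1$ and $\mu=2/\gamma$. If $\gamma>1/2$, let
$\rho=\lceil x^{(4\gamma-2)/(1-\gamma)}\rceil$ and $\mu=2/(1-\gamma)$. In both cases
$m\le x^\mu d^{O(1)}$ and $\rho^2x^5=\Theta(x^{\mu\eta})$. As $\eta>1$, we may assume that
$\eta-\varepsilon\ge1$. An $O(m^{\eta-\varepsilon})$ time algorithm would then solve the 3-OV instance
in time $x^{\mu\eta-\mu\varepsilon}d^{O(1)}$, contradicting the hypothesis.
\end{proof}

For the compressed case, fix a list $b_0,\dots,b_{x-1}$ and a further set of vectors $\cV$. For
$v\in\cV$ let $Y_v=Y(b_0\wedge v,\dots,b_{x-1}\wedge v)$, where $\wedge$ acts coordinatewise. The
$\ell$-th cluster of $Y_v$ depends on $v$ only through $v[\ell]$. Hence, after $x^{O(1)}$ rules for the
possible clusters and the strings around them, each $Y_v$ needs only $O(d)$ further rules.

\compressedlb*

\begin{proof}
We may assume that $\varepsilon<1$.

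\paragraph{Edits.}
Consider a 4-OV instance whose sets $\cA$, $\{b_0,\dots,b_{x-1}\}$, $\cC$ and $\cV$ have sizes $y^3$,
$x$, $x$ and $y^\alpha$, where $x=y^2$ and $\alpha$ is a large integer constant. Take $\rho=1$,
$h=J=y^3$, $t=y$, and the least admissible $G$. Then $k=O(dy^3)$, the pattern $P$ has at least
$2dy^5>k$ marks, and $|P|=y^{O(1)}$.

Split $\cV$ into groups of $t$ vectors. For each group and each of the $O(dy)$ multiples $f$ of $J$
with $0\le f\le E$, form the text $T_f$ whose text gadgets are the strings $Y_v$ of this group. Let $T$
be the concatenation of all these texts, separated by $*^{k+1}$. An alignment of cost at most $k$
cannot cover a whole separator, and stars at the ends of a text do not help. So $\dist(P,T)\le k$
exactly if this holds for one of the texts. By \Cref{prop:reduction}, this happens exactly if there is
an orthogonal quadruple.

Each of the $O(d|\cV|)$ texts consists of a middle part that depends only on the group and two outer
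parts that depend only on $f$. Therefore $\varphi(T)$ has an SLP of size $n=O(d|\cV|)+y^{O(1)}$, which
we can build in $O(n)$ time. We choose $\alpha$ so large that $n$ and $m^c$ are both $O(d|\cV|)$. By
\Cref{lem:unit}, the assumed algorithm solves the 4-OV instance in time
$y^{\alpha+7-3\varepsilon}d^{O(1)}\log^cy$, although there are $y^{\alpha+7}$ quadruples.

\paragraph{Mismatches.}
Consider a 3-OV instance with sets $\{b_0,\dots,b_{x-1}\}$, $\cC$ and $\cV$, where $|\cV|=x^\alpha$. The
pattern is $P=X(0,1,\dots,1)$, and $k=\wt(P)+4dx-2d=5dx+22d\le W$. For $v\in\cV$, let $S_v$ be
$0^WY_v$ with the two stars replaced by blanks. The text is the concatenation of all $S_v$, separated
by $*^{k+1}$.

A $k$-mismatch occurrence contains at most $k$ stars. So it meets a single $S_v$, sticks out of it by
at most $W$ positions, and covers all its clusters. Its number of mismatches is at least
$\wt(P)+4dx-g$, where $g$ is the gain of the hits in the clusters, with equality if it contains no
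star. Thus $g\ge2d$. \Cref{lem:test}(ii), applied to $P$ padded with blanks, gives orthogonal vectors
$v,b_j,c_i$. Conversely, given such vectors, place $P$ at position $W-(5xi-4j-1)$ of $S_v$. It lies
within $S_v$ and its marks meet the slots~\eqref{eq:slot}, so $g\ge2d$ and there are at most $k$
mismatches.

The text has an SLP of size $n=O(d|\cV|)+x^{O(1)}$. For large $\alpha$, the assumed algorithm solves the
3-OV instance in time $x^{\alpha+2-\varepsilon}d^{O(1)}\log^cx$, although there are $x^{\alpha+2}$
triples.
\end{proof}

\end{document}
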